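\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bmu}{{\bm\mu}}
\newcommand{\bp}{{\bm p}}
\newcommand{\bv}{{\bm v}}
\newcommand{\bP}{\bar{\bm P}}

\begin{document}

\title{Short Proofs of Optimal Power Control for Over-the-Air Computation in Fading Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \emph{over-the-air computation} (AirComp), devices transmit simultaneously so that a fusion center can estimate the average of their data. Cao, Zhu, Xu, and Huang found the transmit powers and the denoising factor that minimize the computation error under individual power budgets. The optimal policy has a \emph{threshold} structure for static channels and a \emph{regularized channel inversion} structure for time-varying channels. This paper gives short, self-contained proofs of both theorems. For static channels, one inner-product inequality certifies the solution and replaces the comparison of subproblems. For time-varying channels, we perturb one coordinate of a maximizer of the dual function. The resulting inequality shows that the associated policy meets the power budgets, and it replaces the time-sharing condition and the appeal to a strong duality theorem. The proof covers discrete as well as continuous fading. It also shows that the optimal policy exists and is unique, and it identifies the fading states in which all devices are silent.
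\end{abstract}

\section{Introduction}

A multiple-access channel adds the signals sent over it. \emph{Over-the-air computation} (AirComp) uses this fact to deliver an average to a \emph{fusion center} (FC) in a single transmission \cite{Nazer}. The estimate is accurate when the signals arrive with equal magnitudes, well above the noise. With limited power these two aims conflict, since exact alignment pulls every signal down to the level of the weakest. Finding the best compromise is a non-convex problem in the transmit powers and the receiver's scaling.

Cao, Zhu, Xu, and Huang \cite{Cao} solved this problem in two main theorems. The first concerns static channels. Its proof cuts the range of the denoising factor into $K+1$ intervals, where $K$ is the number of devices, solves a subproblem on each, and then analyzes the endpoints. Liu, Zang, Li, and Vucetic \cite{Liu} reached the same policy independently, through six lemmas on the same intervals. Zhang and Tao \cite{Zhang} treated a more general error model by a related division into subregions. Other single-state variants have been made convex by a change of variables, namely under a sum-power constraint \cite{Zang} and under a sensing constraint \cite{Zheng}.

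The second theorem of \cite{Cao} concerns time-varying channels. Its derivation states that the problem satisfies the time-sharing condition of Yu and Lui \cite{Yu}, concludes that the duality gap is zero, and inserts the optimal multipliers into the minimizer of the Lagrangian. The same route is taken in \cite{Chen} for a large number of subcarriers. A complete proof along this route has two further tasks. One is to verify time sharing, for which the general tool is Lyapunov's convexity theorem for atomless distributions (see \cite{Ribeiro}). The other is to show that the minimizer of the Lagrangian exists and is feasible, which a zero gap alone does not imply.

In this paper, we prove both theorems directly. Beyond one-variable calculus, we use only the existence of a maximum on a compact set, Fatou's lemma, and bounded convergence. The contributions are as follows.
\begin{itemize}
\item \textbf{Static channels:} We write down the threshold and verify it with one inner product. No subproblem is solved and no derivative is taken. Ties need no separate treatment, and the proof also gives uniqueness and the minimum error.
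\item \textbf{Time-varying channels:} We obtain feasibility and complementary slackness from one perturbation inequality. Zero duality gap then follows as a consequence, with no time sharing, convex reformulation, or separation theorem.
\item \textbf{Special cases:} The two remaining theorems of \cite{Cao}, on Rayleigh fading and on a single power-limited device, follow in a few lines each.
\end{itemize}

The policies are those of \cite{Cao}, and our theorems carry the same numbers as theirs. The minimum-ratio formula for the threshold appears in \cite{Cao,Liu}. The reduction of a single fading state to a convex function of one variable is also from \cite{Cao}, and is rederived here. The other ingredients are classical ideas: the sorting rule for projection onto a simplex \cite{Held}, the inner-product test for a nearest point, Everett's sufficiency argument for multipliers \cite{Everett}, and Danskin's method of differentiating a minimum \cite{Danskin}. What we add is their use to shorten these proofs. No result of the cited papers is assumed.

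Section~\ref{sec:model} states the problem. Sections~\ref{sec:static} and \ref{sec:fading} treat static and time-varying channels, and Section~\ref{sec:con} concludes. The proofs are completed in the Appendix.

\section{System Model and Problem Formulation}\label{sec:model}

We use the model of \cite{Cao}. Device $k\in\cK=\{1,\dots,K\}$ has channel coefficient $h_k$ and power budget $\bar P_k\in(0,\infty)$. It cancels the phase of $h_k$ and sends its data with power $p_k\ge0$. The FC receives the sum in noise of variance $\sigma^2>0$ and divides it by $K\sqrt\eta$, where $\eta$ is the \emph{denoising factor}. Put
\[
g_k=|h_k|^2,\qquad \gamma=1/\eta .
\]
For independent data with zero mean and unit variance, the \emph{mean squared error} (MSE) is $1/K^2$ times
\begin{equation}\label{D}
D(\bp,\gamma)=\sum_{k\in\cK}\bigl(1-\sqrt{\gamma g_kp_k}\bigr)^2+\sigma^2\gamma .
\end{equation}

The fading state $\bm\nu=(h_1,\dots,h_K)$ is random. The phase cancellation in \cite{Cao} presupposes $h_k\neq0$, and we assume this throughout. The distribution of $\bm\nu$ is otherwise arbitrary. A \emph{policy} consists of measurable functions $p_k(\bm\nu)$ and $\gamma(\bm\nu)$ with values in $[0,\infty)$, and policies that agree almost surely are identified. The value $\gamma=0$, that is, $\eta=\infty$, means that the FC outputs zero. It also occurs in \cite[Thm.~4]{Cao}, and Remark~\ref{rem:silent} shows why it is needed. The problem is
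\begin{align*}
\textbf{(P1):}\quad\min_{\bp(\cdot),\,\gamma(\cdot)}\quad&\E\bigl[D(\bp(\bm\nu),\gamma(\bm\nu))\bigr]\\
\text{s.t.}\quad&\E[p_k(\bm\nu)]\le\bar P_k,\quad k\in\cK .
\end{align*}
We usually omit the argument $\bm\nu$. We write $\bP=(\bar P_1,\dots,\bar P_K)$ and $(x)^+=\max\{x,0\}$.

\section{Power Control with Static Channels}\label{sec:static}

When $\bm\nu$ is constant, (P1) becomes
\[
\textbf{(P2):}\quad\min_{\bp,\,\eta}\ D(\bp,1/\eta)\quad\text{s.t. } 0\le p_k\le\bar P_k,\ k\in\cK .
\]
Let $a_k=\sqrt{\bar P_k}\,|h_k|$ be the largest amplitude that device $k$ can deliver. Number the devices so that $a_1\le\dots\le a_K$, and set $a_{K+1}=\infty$. Define
\begin{equation}\label{r}
r_k=\frac{\sigma^2+\sum_{i\le k}a_i^2}{\sum_{i\le k}a_i},\qquad r=\min_{k\in\cK}r_k .
\end{equation}

\begin{theorem}[Threshold policy]\label{thm:static}
The following conditions on an index $k^*\in\cK$ are equivalent:
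\begin{itemize}
\item[(a)] $r_{k^*}=r$;
\item[(b)] $a_{k^*}\le r\le a_{k^*+1}$;
\item[(c)] restricting $\eta$ to $[a_{k^*}^2,a_{k^*+1}^2]$ does not increase the optimal value of (P2).
\end{itemize}
For any such index, the unique solution of (P2) is
\begin{equation}\label{static}
\eta^*=r_{k^*}^2,\qquad
p_k^*=\begin{cases}\bar P_k,&k\le k^*,\\ \eta^*/|h_k|^2,&k>k^*.\end{cases}
\end{equation}
In particular, $\bar P_k|h_k|^2\le\eta^*$ for $k\le k^*$, and $\bar P_k|h_k|^2\ge\eta^*$ for $k>k^*$. The optimal value is $\sum_k(1-a_k/r)^+$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:static}.
\end{IEEEproof}

\begin{remark}[The threshold index]
In \cite{Cao}, $k^*$ is defined as the index of the interval with the smallest restricted optimum, which is condition (c). Thus Theorem~\ref{thm:static} contains \cite[Thm.~1]{Cao}, together with the search rules (a) and (b) of \cite[Lem.~3]{Cao}. The threshold can lie at an endpoint of its interval, a case that the proof in \cite{Cao} sets aside. For example, $(a_1,a_2)=(1,2)$ and $\sigma^2=1$ give $r_1=r_2=a_2$. Both indices then describe the same policy.
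\end{remark}

\section{Power Control with Time-Varying Channels}\label{sec:fading}

In this section, we first solve (P1) for a general fading distribution and then specialize the solution.

\subsection{Optimal Policy for General Fading}

Give device $k$ a price $\mu_k\ge0$ per unit of power. In a fixed fading state, consider
\begin{equation}\label{f}
f_\bmu(\gamma)=\sigma^2\gamma+\sum_{k:\,\mu_k>0}\frac{\mu_k}{\mu_k+\gamma g_k},\qquad\gamma\ge0 .
\end{equation}
Its derivative increases strictly to $\sigma^2$, or equals $\sigma^2$ if $\bmu=\bm0$. Hence $f_\bmu$ has a unique minimizer $\gamma_\bmu$. If $\sum_{k:\mu_k>0}g_k/\mu_k\le\sigma^2$, then $\gamma_\bmu=0$. Otherwise $\gamma_\bmu$ is the unique positive root of
\begin{equation}\label{root}
\sum_{k\in\cK}\frac{\mu_kg_k}{(\mu_k+\gamma g_k)^2}=\sigma^2 .
\end{equation}
Define
\begin{equation}\label{pmu}
\phi_\bmu=f_\bmu(\gamma_\bmu),\qquad
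p_{\bmu,k}=\frac{\gamma_\bmu g_k}{(\mu_k+\gamma_\bmu g_k)^2},
\end{equation}
with $p_{\bmu,k}=\infty$ if $\mu_k=\gamma_\bmu=0$. Since $\phi_\bmu\le f_\bmu(0)$, we have
\begin{equation}\label{bound}
0\le\sigma^2\gamma_\bmu\le\phi_\bmu\le K .
\end{equation}

\begin{lemma}\label{lem:state}
The infimum of $D(\bp,\gamma)+\bmu\cdot\bp$ over $\bp\ge\bm0$ and $\gamma\ge0$ is $\phi_\bmu$. A point $(\bp,\gamma)$ attains it if and only if it equals $(\bp_\bmu,\gamma_\bmu)$. As functions of $(\bmu,\bm g)$, $\gamma_\bmu$ is continuous and $\phi_\bmu$ is upper semicontinuous.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:state}.
\end{IEEEproof}

Minimizing the Lagrangian of (P1) state by state therefore gives the dual function
\begin{equation}\label{G}
G(\bmu)=\E[\phi_\bmu]-\bmu\cdot\bP .
\end{equation}
The next lemma takes the place of time sharing and strong duality.

\begin{lemma}\label{lem:key}
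The function $G$ attains its maximum over $\bmu\ge\bm0$. At every maximizer and for every $k\in\cK$,
\[
\E[p_{\bmu,k}]\le\bar P_k,\quad\text{with equality if }\mu_k>0 .
\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:key}.
\end{IEEEproof}

Let $\bmu$ be a maximizer. By Lemma~\ref{lem:state}, every feasible policy satisfies
\begin{equation}\label{chain}
\E[D]\ \ge\ \E[D+\bmu\cdot\bp]-\bmu\cdot\bP\ \ge\ G(\bmu),
\end{equation}
and the second inequality is an equality exactly when $(\bp,\gamma)=(\bp_\bmu,\gamma_\bmu)$ almost surely. By Lemma~\ref{lem:key}, this pair is almost surely finite, is feasible, and makes the first inequality an equality too. It is thus the only optimal policy. Returning to $\eta=1/\gamma$, we have proved the following.

\begin{theorem}[Regularized channel inversion]\label{thm:fading}
The dual function has a maximizer. For any maximizer $\bmu$, problem (P1) has optimal value $G(\bmu)$, and its unique optimal policy is
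\begin{equation}\label{opt}
\eta^{\rm opt}=\frac1{\gamma_\bmu},\qquad
p_k^{\rm opt}=\frac{|h_k|^2\,\eta^{\rm opt}}{\bigl(|h_k|^2+\mu_k\eta^{\rm opt}\bigr)^2},\quad k\in\cK .
\end{equation}
Here $\gamma_\bmu$ is the positive root of \eqref{root} when there is one. In the remaining states, $\eta^{\rm opt}=\infty$ and, almost surely, every $p_k^{\rm opt}$ is zero. A device with $\mu_k>0$ spends its whole budget, and a device with $\mu_k=0$ inverts its channel.
\end{theorem}

\begin{remark}[Silent states]\label{rem:silent}
With $\lambda_k=g_k/\mu_k$, equation \eqref{root} reads $\sum_k\lambda_k/(\lambda_k\gamma+1)^2=\sigma^2$. This is the bisection equation of \cite[Thm.~2]{Cao}, and by \eqref{bound} the search may be confined to $[0,K/\sigma^2]$. The equation has no positive root when $\sum_k\lambda_k\le\sigma^2$. Under independent Rayleigh fading this event has positive probability, because all $\mu_k$ are positive (Theorem~\ref{thm:ray}). If $\eta$ were required to be finite, the infimum of (P1) would be unchanged, since using $\eta=N$ in the silent states adds at most $\sigma^2/N$. By uniqueness, however, the infimum would not be attained.
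\end{remark}

The bound \eqref{bound} also shows that deep fades exhaust the budgets.

\begin{theorem}[Rayleigh fading]\label{thm:ray}
If $\sigma^2\,\E[1/|h_k|^2]>K\bar P_k$, then $\mu_k>0$ and $\E[p_k^{\rm opt}]=\bar P_k$. In particular, all power constraints are tight under Rayleigh fading, whether or not the channels are independent.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:ray}.
\end{IEEEproof}

\subsection{Special Case of a Single Power-Limited Device}

Let (P3) denote (P1) with only the constraint on device $1$ retained.

\begin{theorem}[Channel-inversion water-filling]\label{thm:one}
Problem (P3) is solved by
\begin{align}
p_1^{\rm opt}&=\frac{\sigma\,\bigl(|h_1|-\sigma\sqrt{\mu_1}\bigr)^+}{\sqrt{\mu_1}\,|h_1|^2},\label{p1}\\
\eta^{\rm opt}&=\frac{\bigl(\sigma^2+p_1^{\rm opt}|h_1|^2\bigr)^2}{p_1^{\rm opt}|h_1|^2},\label{eta1}
\end{align}
and $p_k^{\rm opt}=\eta^{\rm opt}/|h_k|^2$ for $k\ge2$, where $\mu_1>0$ is such that $\E[p_1^{\rm opt}]=\bar P_1$. In states with $p_1^{\rm opt}=0$, the policy is understood as the limit $\eta\to\infty$, as in \cite{Cao}.
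\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:one}.
\end{IEEEproof}

\section{Concluding Remarks}\label{sec:con}

Each of the two optimal AirComp policies rests on one inequality. The threshold policy follows from the inner-product bound \eqref{inner}, and regularized channel inversion follows from the perturbation bound \eqref{pert}. The second argument allows atoms in the fading distribution. With perfect channel knowledge and a single receive antenna, it therefore gives exact optimality for any finite number of states or subcarriers.

A natural next step is the multi-antenna receiver. The proof of Lemma~\ref{lem:key} uses a per-state minimizer that is unique and varies continuously with the prices. It would be useful to know for which multi-antenna channels this remains true, up to a common phase.

\appendix

\subsection{Proof of Theorem~\ref{thm:static}}\label{app:static}

By \eqref{r}, we have $\sum_{i\le k}a_i(r-a_i)\le\sigma^2$ for every $k$, with equality exactly when $r_k=r$. The largest of these partial sums is thus $\sigma^2>0$, which forces $a_1<r$. Since the $a_i$ are sorted, the positive terms come first and the negative terms last. A partial sum is therefore largest exactly when $a_k\le r\le a_{k+1}$, and it then equals $\sum_ia_i(r-a_i)^+$. This proves that (a) and (b) are equivalent, and that
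\begin{equation}\label{level}
\sum_{k\in\cK}a_ku_k=\frac{\sigma^2}{r},\qquad\text{where } u_k=\Bigl(1-\frac{a_k}{r}\Bigr)^+ .
\end{equation}

For a feasible $(\bp,\eta)$, let $e_k=1-\sqrt{p_k}\,|h_k|/\sqrt\eta$ and $\bv=(e_1,\dots,e_K,\sigma/\sqrt\eta)$, so that $D=\|\bv\|^2$. By (b), the policy \eqref{static} is feasible and its vector is $\bv^*=(u_1,\dots,u_K,\sigma/r)$. Using \eqref{level} and then $\sqrt{p_k}\,|h_k|\le a_k$, we get
\begin{equation}\label{inner}
\bv^*\cdot\bv=\sum_{k\in\cK}u_k\Bigl(e_k+\frac{a_k}{\sqrt\eta}\Bigr)\ \ge\ \sum_{k\in\cK}u_k .
\end{equation}
Equality holds for $\bv=\bv^*$, because $u_k>0$ only for devices at full power. Hence $\bv^*\cdot\bv\ge\|\bv^*\|^2=\sum_ku_k$, or equivalently
\begin{equation}\label{gap}
\|\bv\|^2\ \ge\ \|\bv^*\|^2+\|\bv-\bv^*\|^2 .
\end{equation}
So \eqref{static} is optimal, with value $\sum_ku_k$. It is the only solution, since $\bv=\bv^*$ determines $\eta$ and then $\bp$. Finally, \eqref{gap} shows that $D$ can approach its minimum only if $\eta$ approaches $r^2$. Thus (b) and (c) are equivalent.

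\subsection{Proof of Lemma~\ref{lem:state}}\label{app:state}

Write $x=\gamma g_k$. If $\mu_k+x>0$, completing the square in $\sqrt{p_k}$ gives
\begin{multline*}
(1-\sqrt{xp_k})^2+\mu_kp_k\\
=\frac{\mu_k}{\mu_k+x}+(\mu_k+x)\Bigl(\sqrt{p_k}-\frac{\sqrt x}{\mu_k+x}\Bigr)^2 .
\end{multline*}
If $\mu_k=x=0$, the left side is $1$, whereas device $k$ contributes nothing to $f_\bmu$. Summing over $k$ yields
\[
D(\bp,\gamma)+\bmu\cdot\bp\ \ge\ f_\bmu(\gamma)\ \ge\ \phi_\bmu ,
\]
with equality throughout exactly when $(\bp,\gamma)=(\bp_\bmu,\gamma_\bmu)$. For each $\gamma>0$, some $\bp$ makes the first inequality an equality. The infimum is therefore $\inf_{\gamma>0}f_\bmu(\gamma)=\phi_\bmu$.

For fixed $\gamma>0$, the terms omitted from \eqref{f} are zero, so $f_\bmu(\gamma)$ and $f_\bmu'(\gamma)$ are continuous in $(\bmu,\bm g)$. Thus $\phi_\bmu$ is an infimum of continuous functions, hence upper semicontinuous. Moreover, $f_\bmu'(\gamma)$ has the sign of $\gamma-\gamma_\bmu$. The sets $\{\gamma_\bmu<\gamma\}$ and $\{\gamma_\bmu>\gamma\}$ are therefore open for every $\gamma>0$, so $\gamma_\bmu$ is continuous.

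\subsection{Proof of Lemma~\ref{lem:key}}\label{app:key}

Fatou's lemma applied to $K-\phi_\bmu\ge0$ shows that $G$ is upper semicontinuous. By \eqref{bound}, $G<0=G(\bm0)$ outside the compact set $\{\bmu\ge\bm0:\bmu\cdot\bP\le K\}$. So $G$ attains its maximum.

Fix a maximizer $\bmu$ and a device $k$. For $t>-\mu_k$, let $\bmu'$ be $\bmu$ with $\mu_k$ replaced by $\mu_k+t$, and put $x_t=\gamma_{\bmu'}g_k$. The functions $f_{\bmu'}$ and $f_\bmu$ differ only in the $k$-th term, so
\[
\phi_{\bmu'}-\phi_\bmu\ \ge\ f_{\bmu'}(\gamma_{\bmu'})-f_\bmu(\gamma_{\bmu'})=t\,q_t ,
\]
where
\[
q_t=\begin{cases}
\dfrac{x_t}{(\mu_k+x_t)(\mu_k+t+x_t)},&\mu_k>0,\\[3mm]
\dfrac1{t+x_t},&\mu_k=0 .
\end{cases}
\]
In both cases $0\le q_t\le1/(\mu_k+t)$. By the continuity of $\gamma_\bmu$, we have $q_t\to p_{\bmu,k}$ in every state as $t\to0$, including when $p_{\bmu,k}=\infty$. Taking expectations and using the maximality of $\bmu$ gives
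\begin{equation}\label{pert}
0\ \ge\ G(\bmu')-G(\bmu)\ \ge\ t\,\bigl(\E[q_t]-\bar P_k\bigr).
\end{equation}
Letting $t\downarrow0$, Fatou's lemma gives $\E[p_{\bmu,k}]\le\bar P_k$. If $\mu_k>0$, we may also let $t\uparrow0$, and bounded convergence gives $\E[p_{\bmu,k}]\ge\bar P_k$.

\subsection{Proof of Theorem~\ref{thm:ray}}\label{app:ray}

If $\mu_k=0$, then \eqref{pmu} and \eqref{bound} give $p_{\bmu,k}=1/(\gamma_\bmu g_k)\ge\sigma^2/(Kg_k)$. Feasibility then forces $\sigma^2\,\E[1/g_k]\le K\bar P_k$, contrary to the hypothesis. So $\mu_k>0$, and the constraint is tight by Lemma~\ref{lem:key}. Under Rayleigh fading, $g_k$ is exponentially distributed and $\E[1/g_k]=\infty$.

\subsection{Proof of Theorem~\ref{thm:one}}\label{app:one}

Dropping the nonnegative errors of devices $2,\dots,K$ bounds (P3) from below by the problem for device $1$ alone. Apply Theorem~\ref{thm:fading} to that problem; its proof is unaffected if policies may also depend on $h_2,\dots,h_K$. We have $\mu_1>0$, since $\mu_1=0$ would give $\gamma_\bmu=0$ and $p_{\bmu,1}=\infty$ in every state. The budget is therefore spent. Solving \eqref{root} gives
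\[
\gamma_\bmu g_1=\frac{\sqrt{\mu_1}}{\sigma}\bigl(|h_1|-\sigma\sqrt{\mu_1}\bigr)^+ ,
\]
and substitution in \eqref{pmu} yields \eqref{p1} and \eqref{eta1}. Where $\eta^{\rm opt}$ is finite, channel inversion makes the dropped errors zero. In the other states, taking $p_1=0$, $\eta=N$, and $p_k=N/|h_k|^2$ for $k\ge2$ exceeds the lower bound by at most $\sigma^2/N$, which vanishes as $N\to\infty$.

\end{document}
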